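\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lMod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\Cosilt}{\mathbf{Cosilt}}
\newcommand{\wide}{\mathbf{wide}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
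\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}

\begin{document}
\title{Wide coreflective subcategories and directed unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Angeleri H\"ugel and Sentieri. Over a left noetherian ring, the Ingalls--Thomas construction maps the cosilting torsion pairs onto the direct limit closures of wide subcategories of finitely presented modules. Over a tame hereditary algebra, these closures and the right perpendicular categories of such wide subcategories are exactly the left perpendicular categories of sets of indecomposable pure-injective modules. Both proofs rest on one lemma about directed unions of submodules, and neither uses cosilting or cotilting modules.
\end{abstract}
\maketitle

\section{Introduction}

A subcategory of a module category is \emph{wide} when it is closed under kernels, cokernels and extensions, and \emph{coreflective} when its inclusion has a right adjoint. If there is also a left adjoint, it is called \emph{bireflective}, and by Gabriel and de la Pe\~na \cite{GP} it comes from a ring epimorphism. Angeleri H\"ugel and Sentieri \cite{AS} constructed many wide coreflective subcategories that are not of this kind, and related them to pure-injective modules over tame hereditary algebras. The purpose of this note is to reach these results by elementary arguments.

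The starting point is an idea of Ingalls and Thomas \cite{IT}. For a torsion pair $(\Tcal,\Fcal)$ in $\lMod R$, put
\[
\alpha(\Tcal)=\{X\in\Tcal \mid \ker f\in\Tcal \text{ for every } f\colon T\to X \text{ with } T\in\Tcal\}.
\]
Let $\Cosilt(R)$ consist of the torsion pairs for which $\Fcal$ is closed under direct limits. Write $\wide(R)$ for the collection of wide subcategories of $\lmod R$, and $\overline{\wide}(R)$ for the collection of their direct limit closures in $\lMod R$. We keep the lettering of the theorems from \cite{AS}.

\medskip
{\bf Theorem A} (Theorem~\ref{thm:A})
{\it Over a left noetherian ring $R$, the rule $(\Tcal,\Fcal)\mapsto\alpha(\Tcal)$ is a surjection $\Cosilt(R)\to\overline{\wide}(R)$. For each $\Wcal\in\wide(R)$, the category $\varinjlim\Wcal$ is wide and coreflective, and its finitely presented modules are those of $\Wcal$.}
\medskip

The proof in \cite{AS} computes $\alpha(\Tcal)$ from an approximation sequence of a cosilting module. It obtains surjectivity from a theorem of Marks and \v{S}\v{t}ov\'\i\v{c}ek \cite{MS}, and coreflectivity from a theorem of El Bashir \cite{EB}. Our proof uses none of these. Its main step is Lemma~\ref{lem:key}: if all morphisms from $\Wcal$ to a module $M$ have image in $\Wcal$, then the submodules of $M$ lying in $\Wcal$ already exhaust its torsion part for the torsion pair generated by $\Wcal$. The same lemma is used in both directions of the second theorem, where $\perp$ refers to the vanishing of $\Hom$ and $\Ext^1$.

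\medskip
{\bf Theorem C} (Theorem~\ref{thm:C})
{\it Let $\Lambda$ be a tame hereditary algebra. For a subcategory $\Xcal$ of $\lMod\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\Xcal={}^\perp\Pcal$ for a set $\Pcal$ of indecomposable pure-injective modules.
\item $\Xcal=\Wcal^\perp$ or $\Xcal=\varinjlim\Wcal$ for some $\Wcal\in\wide(\Lambda)$.
\end{enumerate}}
\medskip

The analogue for the projective line is due to Krause and Stevenson \cite{KSte}. In \cite[Section 7]{AS}, the categories ${}^\perp P$ are determined one at a time, using the classification of large cotilting modules \cite{BK} and the theory of their critical and special summands. They are then intersected with the help of a description of the wide subcategories in a tube.

We keep from that proof the list of indecomposable pure-injectives and the use of the Auslander--Reiten formulas, but we do not have to compute any intersection. If $\Pcal$ contains a Pr\"ufer module or the generic module, a short argument with the defect shows that ${}^\perp\Pcal$ consists of direct limits of regular modules. We then prove that \emph{every} wide subcategory of such modules which is closed under coproducts belongs to $\overline{\wide}(\Lambda)$. In the remaining case, each member of $\Pcal$ can be exchanged for a finite dimensional module.

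No result of \cite{AS} is assumed. Its Theorem B, on $\tau$-tilting finite algebras, and its parallel results for torsionfree classes are not treated here.

\bigskip
{\bf Structure of the paper.} Section 2 contains two known facts on torsion pairs, with proofs. Theorem A is proved in Section 3. Section 4 lists the standard results on hereditary algebras that we quote, and proves Theorem C.

\bigskip
{\bf Notation.} Throughout, $R$ is a left noetherian ring, $\lMod R$ is the category of left $R$-modules, and $\lmod R$ is the subcategory of finitely presented (that is, finitely generated) ones. Subcategories are full, closed under isomorphisms, and contain $0$. For a class $\Ccal$, a \emph{$\Ccal$-submodule} is a submodule lying in $\Ccal$, and $\varinjlim\Ccal$ is the class of direct limits of modules from $\Ccal$. We set
\[
\Ccal^{\perp_0}=\{M\mid \Hom(\Ccal,M)=0\},\qquad
\Ccal^{\perp}=\{M\mid \Hom(\Ccal,M)=0=\Ext^1(\Ccal,M)\},
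\]
and define ${}^\perp\Ccal$ dually. Wide subcategories are closed under images and direct summands. Those closed under coproducts are closed under all colimits.

\section{Torsion pairs}

In this section $(\Tcal,\Fcal)$ is a torsion pair in $\lMod R$, and $tM$ denotes the torsion part of a module $M$. Recall that $\Tcal$ is closed under quotients, extensions and coproducts.

\begin{lem}[{\cite[Proposition 2.12]{IT}}]\label{lem:IT}
The category $\alpha(\Tcal)$ is wide, and it contains all torsion submodules of its objects.
\end{lem}

\begin{proof}
The second claim holds because composing with an inclusion does not change a kernel. In particular, the kernel of a morphism $f\colon X\to Y$ in $\alpha(\Tcal)$ lies in $\alpha(\Tcal)$.

The module $\coker f$ is torsion. Let $g\colon T\to\coker f$ with $T\in\Tcal$, and let $E$ be the pullback of $g$ and $Y\to\coker f$. Then $E$ is an extension of $T$ by $\im f$, hence torsion. So $\ker g\cong\ker(E\to Y)$ is torsion, and $\coker f\in\alpha(\Tcal)$.

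Finally, let $0\to X\to E\to Y\to0$ be exact with $X,Y\in\alpha(\Tcal)$, so that $E\in\Tcal$. Let $g\colon T\to E$ with $T\in\Tcal$. The kernel $K$ of $T\to E\to Y$ is torsion, and therefore so is $\ker g=\ker(K\to X)$.
\end{proof}

By \cite[4.4]{CB1}, the members of $\Cosilt(R)$ are the direct limit closures of the torsion pairs in $\lmod R$. We need only the following part of this result.

\begin{lem}\label{lem:CB}
If $(\Tcal,\Fcal)\in\Cosilt(R)$, then every $M\in\Tcal$ is the directed union of its finitely generated torsion submodules.
\end{lem}

\begin{proof}
Let $M_i$ run through the finitely generated submodules of $M$. The module $M/\bigcup tM_i=\varinjlim M_i/tM_i$ is both torsion and torsionfree, hence zero.
\end{proof}

\section{Wide subcategories and direct limits}

We first describe $\alpha(\Tcal)$ for an arbitrary cosilting torsion pair. Then we turn to the torsion pairs generated by wide subcategories, and deduce Theorem A.

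\begin{lem}\label{lem:union}
For $\Wcal\in\wide(R)$, the class $\varinjlim\Wcal$ consists of the directed unions of $\Wcal$-submodules. In particular, it is closed under coproducts, and $\varinjlim\Wcal\cap\lmod R=\Wcal$.
\end{lem}

\begin{proof}
Let $X=\varinjlim W_i$ with $W_i\in\Wcal$. The kernel of $W_i\to X$ is finitely generated, so it equals the kernel of $W_i\to W_j$ for some $j\ge i$. Hence the image of $W_i$ in $X$ is isomorphic to its image in $W_j$, which lies in $\Wcal$. The other claims follow at once.
\end{proof}

For a torsion class $\mathbf t$ in $\lmod R$, let $\widetilde\alpha(\mathbf t)$ be defined like $\alpha(\Tcal)$, with $\mathbf t$ in place of $\Tcal$. The next statement combines \cite[Lemma 3.4(i) and Proposition 4.4]{AS}. The inclusion $\alpha(\Tcal)\subseteq\varinjlim\widetilde\alpha(\mathbf t)$ is proved essentially as there.

\begin{prop}\label{prop:cosilt}
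Let $(\Tcal,\Fcal)\in\Cosilt(R)$ and $\mathbf t=\Tcal\cap\lmod R$. Then $\widetilde\alpha(\mathbf t)=\alpha(\Tcal)\cap\lmod R$ is wide, and $\alpha(\Tcal)=\varinjlim\widetilde\alpha(\mathbf t)$.
\end{prop}

\begin{proof}
Put $\Wcal=\widetilde\alpha(\mathbf t)$. By Lemmas~\ref{lem:IT} and~\ref{lem:CB}, every module in $\alpha(\Tcal)$ is a directed union of $\Wcal$-submodules.

Conversely, let $X$ be such a union, so that $X\in\Tcal$. Take $f\colon T\to X$ with $T\in\Tcal$, and write $T$ as a directed union of $\mathbf t$-submodules $T_i$. Each $f(T_i)$ is contained in a $\Wcal$-submodule of $X$, so $T_i\cap\ker f\in\mathbf t$. Thus $\ker f=\bigcup(T_i\cap\ker f)$ is torsion, and $X\in\alpha(\Tcal)$.

It follows that $\alpha(\Tcal)\cap\lmod R=\Wcal$. This category is wide by Lemma~\ref{lem:IT}, and $\alpha(\Tcal)=\varinjlim\Wcal$ by Lemma~\ref{lem:union}.
\end{proof}

Now fix $\Wcal\in\wide(R)$. Let $(\mathbf T(\Wcal),\Wcal^{\perp_0})$ be the torsion pair generated by $\Wcal$. From now on, $tM$ and the word ``torsion'' refer to this pair. It belongs to $\Cosilt(R)$, since the modules in $\Wcal$ are finitely presented.

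\begin{de}
A module $M$ is \emph{$\Wcal$-admissible} if the image, or equivalently the kernel, of every morphism $W\to M$ with $W\in\Wcal$ lies in $\Wcal$.
\end{de}

For example, all submodules of modules in $\Wcal$ are $\Wcal$-admissible.

\begin{lem}\label{lem:key}
If $M$ is $\Wcal$-admissible, then $tM$ is the directed union of the $\Wcal$-submodules of $M$.
\end{lem}

\begin{proof}
The sum of two $\Wcal$-submodules is an image of their direct sum, so it lies in $\Wcal$. Hence the $\Wcal$-submodules $N_i$ of $M$ form a directed system. Their union $N$ is torsion, and we must show that every morphism $g\colon W\to M/N$ with $W\in\Wcal$ is zero.

As $W$ is finitely presented and $M/N=\varinjlim M/N_i$, we can lift $g$ to some $g_i\colon W\to M/N_i$. The pullback $E$ of $g_i$ and $M\to M/N_i$ is an extension of $W$ by $N_i$, so $E\in\Wcal$. By admissibility, the image of $E\to M$ is contained in $N$. Thus the composite of the epimorphism $E\to W$ with $g$ vanishes, and $g=0$.
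\end{proof}

The following will replace the equality $\widetilde\alpha(\mathbf T(\Wcal)\cap\lmod R)=\Wcal$ of \cite{MS}. For a version of that equality for large wide subcategories, see \cite{AMV}.

\begin{prop}\label{prop:generated}
Let $\Wcal\in\wide(R)$ and $\Tcal=\mathbf T(\Wcal)$.
\begin{enumerate}
\item If a subcategory $\Xcal$ is closed under kernels and $\Wcal\subseteq\Xcal\subseteq\Tcal$, then $\Xcal\subseteq\varinjlim\Wcal$.
\item $\alpha(\Tcal)=\varinjlim\Wcal$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M\in\Xcal$ and $g\colon W\to M$ with $W\in\Wcal$. Then $\ker g$ lies in $\Xcal$, so it is torsion. As a submodule of $W$, it is also admissible and finitely generated. Hence $\ker g\in\Wcal$ by Lemma~\ref{lem:key}. This shows that $M$ is admissible, and the same lemma gives $M=tM\in\varinjlim\Wcal$.

(2) We first prove $\Wcal\subseteq\alpha(\Tcal)$. Let $f\colon T\to X$ with $T\in\Tcal$ and $X\in\Wcal$, and put $K=\ker f$. After replacing $T$ by $T/tK$, we may assume $K\in\Wcal^{\perp_0}$, and we have to show $K=0$. For any $g\colon W\to T$ with $W\in\Wcal$, the module $\ker(fg)$ lies in $\Wcal$ and is mapped by $g$ into $K$, hence to zero. So
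\[
\ker g=\ker(fg)\in\Wcal.
\]
Therefore $T$ is admissible, and $f$ is injective on each $\Wcal$-submodule of $T$. By Lemma~\ref{lem:key}, $T$ is the union of these submodules, so $K=0$.

Proposition~\ref{prop:cosilt} now yields $\varinjlim\Wcal\subseteq\alpha(\Tcal)$. The reverse inclusion is (1) for $\Xcal=\alpha(\Tcal)$.
\end{proof}

We can now prove Theorem A in the full form of \cite[Theorem 4.6]{AS}.

\begin{thm}\label{thm:A}
Let $R$ be a left noetherian ring. Then $\alpha$ is a surjection $\Cosilt(R)\to\overline{\wide}(R)$. For $(\Tcal,\Fcal)\in\Cosilt(R)$ and $\mathbf t=\Tcal\cap\lmod R$, one has
\[
\alpha(\Tcal)=\varinjlim\widetilde\alpha(\mathbf t)\qquad\text{and}\qquad\alpha(\Tcal)\cap\lmod R=\widetilde\alpha(\mathbf t).
\]
For every $\Wcal\in\wide(R)$, the category $\varinjlim\Wcal$ is wide and coreflective, and $\varinjlim\Wcal\cap\lmod R=\Wcal$.
\end{thm}

\begin{proof}
Everything except coreflectivity is contained in Lemmas~\ref{lem:IT} and~\ref{lem:union} and Propositions~\ref{prop:cosilt} and~\ref{prop:generated}(2). For coreflectivity we use the usual colimit over a comma category, cf.~\cite[4.1]{CB1}.

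Given a module $M$, consider the category of pairs $(W,f)$ with $W$ in a skeleton of $\Wcal$ and $f\colon W\to M$. It is filtered, because $\Wcal$ is closed under finite direct sums and cokernels. Let $L$ be the colimit of the modules $W$ over this category, with its canonical map $c\colon L\to M$. Then $L\in\varinjlim\Wcal$, as this class is wide and closed under coproducts.

For $V\in\Wcal$, the map
\[
\Hom(V,c)\colon\ \Hom(V,L)=\operatorname*{colim}_{(W,f)}\Hom(V,W)\longrightarrow\Hom(V,M)
\]
is surjective by construction. It is also injective: if $u\colon V\to W$ satisfies $fu=0$, then $f$ factors through $\coker u\in\Wcal$, and so $u$ becomes zero in the colimit. Since $\Hom(-,L)$ and $\Hom(-,M)$ turn direct limits into inverse limits, $\Hom(X,c)$ is bijective for all $X\in\varinjlim\Wcal$. Thus $M\mapsto L$ is right adjoint to the inclusion.
\end{proof}

\section{Perpendicular categories of pure-injective modules}

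Let $\Lambda$ be a finite dimensional tame hereditary algebra over a field $k$. We take it to be connected, as is implicit in \cite[Section 7]{AS}, and write $D=\Hom_k(-,k)$. We prove Theorem C together with the third condition of \cite[Theorem 7.1]{AS}.

\begin{thm}\label{thm:C}
The following are equivalent for a subcategory $\Xcal$ of $\lMod\Lambda$.
\begin{enumerate}
\item $\Xcal={}^\perp\Pcal$ for a set $\Pcal$ of indecomposable pure-injective modules.
\item $\Xcal=\Wcal^\perp$ or $\Xcal=\varinjlim\Wcal$ for some $\Wcal\in\wide(\Lambda)$.
\end{enumerate}
Such an $\Xcal$ is wide and coreflective. If $\Xcal={}^\perp\Ycal$ and $\Ycal=\Xcal^\perp$, for instance if $(\Xcal,\Ycal)$ is a complete Ext-orthogonal pair, then (1) and (2) are also equivalent to:
\begin{enumerate}
\item[(3)] $\Xcal$ or $\Ycal$ is bireflective.
\end{enumerate}
\end{thm}

We quote four standard facts, none of which depends on tameness.

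\begin{itemize}
\item[(H1)] For any class $\Ccal$, the categories ${}^\perp\Ccal$ and $\Ccal^\perp$ are wide \cite[Proposition 1.1]{GL}. The first is closed under coproducts. The second is closed under products, and also under coproducts when $\Ccal\subseteq\lmod\Lambda$.
\item[(H2)] A subcategory of $\lMod\Lambda$ closed under kernels, cokernels, products and coproducts is the essential image of the fully faithful restriction functor $\lMod B\to\lMod\Lambda$ of a ring epimorphism $\Lambda\to B$ \cite[Theorem 1.2]{GP}. In particular it is bireflective.
\item[(H3)] For $U\in\lmod\Lambda$ indecomposable non-projective and $M\in\lMod\Lambda$, the Auslander--Reiten formulas give $\Hom(M,\tau U)\cong D\Ext^1(U,M)$ and $\Ext^1(M,\tau U)\cong D\Hom(U,M)$.
\item[(H4)] Finite dimensional modules and character modules $\Hom_{\mathbb Z}(F,\mathbb Q/\mathbb Z)$ are pure-injective. If $P$ is pure-injective, then the modules $M$ with $\Ext^1(M,P)=0$ form a class closed under direct limits \cite[Proposition I.10.1]{Au}.
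\end{itemize}

We begin with the implication (2)$\Rightarrow$(1). The first lemma is also used in \cite[Lemmas 7.2 and 7.5]{AS}.

\begin{lem}\label{lem:AR}
The categories ${}^\perp\Vcal$, with $\Vcal$ a set of indecomposable finite dimensional modules, are exactly the categories $\Wcal^\perp$ with $\Wcal\in\wide(\Lambda)$.
\end{lem}

\begin{proof}
For an indecomposable $U\in\lmod\Lambda$, put $U'=\tau U$ if $U$ is not projective, and $U'=D\Hom(U,\Lambda)$ otherwise. The rule $U\mapsto U'$ permutes the isomorphism classes of indecomposables. We have $U^\perp={}^\perp U'$: in the first case by (H3), and in the second because $U'$ is injective and $\Hom(-,U')\cong D\Hom(U,-)$. So the categories ${}^\perp\Vcal$ are the categories $\Ucal^\perp$ with $\Ucal\subseteq\lmod\Lambda$. Finally, $\Ucal^\perp=\Wcal^\perp$ for the wide subcategory $\Wcal={}^\perp(\Ucal^\perp)\cap\lmod\Lambda$.
\end{proof}

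The next proposition refines the equality $\varinjlim\Wcal={}^\perp(\Wcal^\perp)$, which is known from \cite{KS}. The iterated universal extension in its proof is that of Eklof and Trlifaj \cite{ET}.

\begin{prop}\label{prop:limperp}
For every $\Wcal\in\wide(\Lambda)$ there is a set $\Pcal\subseteq\Wcal^\perp$ of indecomposable pure-injective modules with $\varinjlim\Wcal={}^\perp\Pcal$.
\end{prop}

\begin{proof}
Identify $\Wcal^\perp$ with $\lMod B$ by (H1) and (H2). Let $\Pcal$ consist of the injective envelopes in $\lMod B$ of the simple $B$-modules. They are indecomposable over $\Lambda$, since restriction is fully faithful. They are pure-injective, being direct summands of character modules of free right $B$-modules. Moreover, every non-zero module in $\Wcal^\perp$ has a non-zero morphism to one of them.

By (H1), the category ${}^\perp\Pcal$ is wide and contains $\varinjlim\Wcal$. In view of Proposition~\ref{prop:generated}(1), it remains to show that every $M\in{}^\perp\Pcal$ lies in $\Tcal=\mathbf T(\Wcal)$.

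Put $M_0=M$. Given $M_n$, let $\xi$ run through all elements of the groups $\Ext^1(W,M_n)$, with $W=W_\xi$ in a skeleton of $\Wcal$. Form the extension
\[
0\to M_n\to M_{n+1}\to\textstyle\bigoplus_\xi W_\xi\to0
\]
with components $\xi$. Then $\Ext^1(W,M_n)\to\Ext^1(W,M_{n+1})$ is zero for all $W\in\Wcal$. As $\Ext^1(W,-)$ commutes with direct limits, the union $Z=\bigcup M_n$ satisfies $\Ext^1(\Wcal,Z)=0$. Since $\Lambda$ is hereditary, it follows that $Z/tZ\in\Wcal^\perp$.

On the other hand, $Z/M\in\varinjlim\Wcal$, because this class is wide and closed under coproducts. So $Z\in{}^\perp\Pcal$, and $\Hom(Z/tZ,\Pcal)=0$. We conclude that $Z/tZ=0$, that is, $Z\in\Tcal$. Since $Z/M\in\alpha(\Tcal)$ by Proposition~\ref{prop:generated}(2), the kernel $M$ of $Z\to Z/M$ lies in $\Tcal$.
\end{proof}

For the converse we need the following classical facts on tame hereditary algebras. They hold for right modules as well. References are \cite{DR} for the finite dimensional modules and \cite{Ri,CB2} for the others; see also the recent account \cite{AHK}.

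\begin{itemize}
\item[(T1)] The \emph{defect} $\partial$ is an integer valued function on $\lmod\Lambda$ which is additive on short exact sequences. An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. The finite dimensional regular modules form a wide subcategory $\mathbf r$.
\item[(T2)] The indecomposables in $\mathbf r$ are the modules $S[n]$, with $S$ simple regular and $n\ge1$. The regular submodules of $S[n]$ are $0\subset S=S[1]\subset\dots\subset S[n]$. Inclusion and projection form a left almost split map $S[n]\to S[n+1]\oplus S[n]/S$ in $\lmod\Lambda$. The \emph{Pr\"ufer module} $S[\infty]$ is the union of the $S[n]$. The translate $\tau$ permutes the simple regular modules, and if $r$ is the $\tau$-period of $S$, then $S[n+r]/S[r]\cong S[n]$ for $1\le n\le\infty$.
\item[(T3)] The indecomposable pure-injective modules are the finite dimensional indecomposables, the Pr\"ufer modules, the generic module, and the \emph{adic modules}, which are the $k$-duals of the Pr\"ufer right modules.
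\item[(T4)] Let $P$ be a Pr\"ufer module or the generic module, and let $N\in\lmod\Lambda$ be indecomposable. Then $\Ext^1(N,P)\neq0$ if and only if $N$ is preinjective. If $N$ is preprojective, then $\Hom(N,P)\ne0$.
\end{itemize}

Our first step disposes of the adic modules.

\begin{lem}\label{lem:adic}
Let $S$ be a simple regular left or right module of $\tau$-period $r$.
\begin{enumerate}
\item A wide subcategory closed under coproducts contains $S[\infty]$ if and only if it contains $S[r]$.
\item If $S$ is a right module, then ${}^\perp D(S[\infty])={}^\perp D(S[r])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (T2), $S[r]$ is the kernel of an endomorphism of $S[\infty]$. Conversely, $S[\infty]$ is the direct limit of the modules $S[nr]$, which are iterated extensions of $S[r]$.

(2) For a left module $M$ and a right module $N$, we have
\[
\Ext^i(M,DN)\cong D\Tor_i(N,M)\cong\Ext^i(N,DM).
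\]
So $M\in{}^\perp DN$ if and only if $N\in{}^\perp DM$. Now apply (1) to the category ${}^\perp DM$.
\end{proof}

Next we treat the Pr\"ufer modules and the generic module simultaneously. For the generic module, the statement is derived from \cite{RR} in \cite[Lemma 7.6]{AS}. Arguments with submodules of extremal defect go back to Ringel \cite{Ri}; compare \cite[Lemma 4.5]{AHK}.

\begin{lem}\label{lem:defect}
If $P$ is a Pr\"ufer module or the generic module, then ${}^\perp P\subseteq\varinjlim\mathbf r$.
\end{lem}

\begin{proof}
The vanishing of $\Ext^1(-,P)$ passes to submodules, because $\Lambda$ is hereditary, and to direct limits, by (H4). So (T4) shows that $\Ext^1(L,P)=0$ if and only if $L$ has no non-zero preinjective submodule. By (T1), this means that all finite dimensional submodules of $L$ have defect at most $0$.

Let $M\in{}^\perp P$, and let $N_0\subseteq M$ be finite dimensional. Among the finite dimensional submodules of $M$ containing $N_0$, we can therefore choose one of maximal defect, say $N$. Every finite dimensional submodule $N'/N$ of $M/N$ has defect $\partial N'-\partial N\le0$, and hence $\Ext^1(M/N,P)=0$. The exact sequence
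\[
0=\Hom(M,P)\to\Hom(N,P)\to\Ext^1(M/N,P)=0
\]
and (T4) show that $N$ has no non-zero preprojective summand. It has no non-zero preinjective summand either, so $N\in\mathbf r$. Thus $M$ is a directed union of $\mathbf r$-submodules.
\end{proof}

The following lemma is due to Ringel \cite{Ri}, see also \cite[Lemma 4.2]{AHK}. We include a proof, modelled on the classical one for abelian $p$-groups.

\begin{lem}\label{lem:summand}
Every non-zero $M\in\varinjlim\mathbf r$ has a non-zero direct summand which is finite dimensional or a Pr\"ufer module.
\end{lem}

\begin{proof}
Suppose first that there is a non-zero morphism $g\colon M\to S'$ with $S'$ simple regular. Choose $f\colon S[n]\to M$ with $gf\ne0$, where $S$ is simple regular and $n$ is as small as possible. We claim that $f$ is a split monomorphism.

If it is not, then by (H4) it is not a pure monomorphism. So there is a finite dimensional submodule $M'\supseteq\im f$ such that $S[n]\to M'$ is not a split monomorphism. Hence $f$ factors through the left almost split map in (T2), by way of morphisms $u\colon S[n+1]\to M$ and $v\colon S[n]/S\to M$. The kernel of $gu$ is a regular submodule of $S[n+1]$ of regular colength at most one, so it contains $S[n]$. Moreover $gv=0$ by minimality of $n$. This gives the contradiction $gf=0$.

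Suppose now that there is no such $g$. Then $\Ext^1(S',M)=0$ for all simple regular $S'$, by (H3). Choose a simple regular submodule $S\subseteq M$. The inclusion extends successively to all $S[n]$, and so to a map $S[\infty]\to M$. This map is injective, since its kernel meets each $S[n]$ in a regular submodule not containing $S$. Its cokernel $C$ lies in the wide subcategory $\varinjlim\mathbf r$. Thus $\Ext^1(C,S[\infty])=0$ by (T4) and (H4), and $S[\infty]$ is a direct summand of $M$.
\end{proof}

\begin{prop}\label{prop:regular}
If $\Xcal\subseteq\varinjlim\mathbf r$ is a wide subcategory of $\lMod\Lambda$ closed under coproducts, then $\Xcal=\varinjlim\Wcal$ for the wide subcategory $\Wcal=\Xcal\cap\lmod\Lambda$.
\end{prop}

\begin{proof}
Clearly $\varinjlim\Wcal\subseteq\Xcal$. By Lemmas~\ref{lem:summand} and~\ref{lem:adic}(1), every non-zero module in $\Xcal$ has a non-zero $\Wcal$-submodule. Hence $\Xcal\cap\Wcal^{\perp_0}=0$.

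Any $M\in\Xcal$ is $\Wcal$-admissible, since $\Xcal$ is closed under images. So $tM\in\varinjlim\Wcal\subseteq\Xcal$ by Lemma~\ref{lem:key}. Then $M/tM\in\Xcal\cap\Wcal^{\perp_0}=0$, and $M\in\varinjlim\Wcal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (2)$\Rightarrow$(1) is given by Lemma~\ref{lem:AR} and Proposition~\ref{prop:limperp}.

(1)$\Rightarrow$(2): The category $\Xcal={}^\perp\Pcal$ is wide and closed under coproducts by (H1). If $\Pcal$ contains a Pr\"ufer module or the generic module, then $\Xcal\subseteq\varinjlim\mathbf r$ by Lemma~\ref{lem:defect}, and Proposition~\ref{prop:regular} gives $\Xcal=\varinjlim\Wcal$. Otherwise, by (T3), the members of $\Pcal$ are finite dimensional or adic. Lemma~\ref{lem:adic}(2) lets us replace the adic ones by finite dimensional indecomposables, and Lemma~\ref{lem:AR} gives $\Xcal=\Wcal^\perp$.

The categories in (2) are wide and coreflective by (H1), (H2) and Theorem~\ref{thm:A}.

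For the additional condition (3) we quote, as \cite{AS} does, a theorem of Krause and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 8.1]{KS}: over a hereditary ring, the wide bireflective subcategories are exactly the categories $\Wcal^\perp$ with $\Wcal$ a wide subcategory of finitely presented modules. It is thus enough to show that $\Ycal=\Wcal^\perp$ if and only if $\Xcal=\varinjlim\Wcal$. With $\Pcal$ as in Proposition~\ref{prop:limperp}, we have
\[
\varinjlim\Wcal\subseteq{}^\perp(\Wcal^\perp)\subseteq{}^\perp\Pcal=\varinjlim\Wcal.
\]
Hence ${}^\perp(\Wcal^\perp)=\varinjlim\Wcal$ and $(\varinjlim\Wcal)^\perp=\Wcal^\perp$, as required.
\end{proof}

\end{document}
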